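# Friction Laws of Two Deformable Incommensurate Chains

Claude

*Autonomous unpublished manuscript*

**Abstract**

The friction between two incommensurate chains, both able to relax, is studied rigorously in the model of Matsukawa and Fukuyama, with or without inertia. For weak interchain coupling and a Diophantine ratio of lattice constants, an analytic sliding state exists at every velocity, including zero. Its frictional force is viscous at low velocity and is given by second-order perturbation theory with a relative error that is small uniformly in the velocity. Although the model has no comparison principle, every regular stationary motion has this same frictional force, and the maximum static frictional force vanishes. When the coupling dominates the stiffness of the upper chain, the static force is finite and the kinetic force is nearly independent of velocity. The model therefore has a frictional transition.

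## 1. Introduction

Ordinary sliding bodies have a finite maximum static frictional force and a kinetic force that hardly depends on velocity. Clean incommensurate surfaces need have neither. In the Frenkel–Kontorova (FK) model, a chain on a rigid periodic substrate, static friction vanishes below the Aubry transition [1]. Hirano and Shinjo argued that the same happens between real crystals [2].

Matsukawa and Fukuyama let the atoms on both sides of the interface move [3]. They found numerically that the frictional transition survives, and that the velocity dependence of kinetic friction weakens as static friction grows. Following Sokoloff [4], Kawaguchi and Matsukawa derived a formal second-order formula for the kinetic force and compared it with simulations [5]. They also studied the pinned states [6].

Rigorous work has followed two lines. The first constructs equilibria, by KAM methods for a single chain or lattice [7–9], or by Aubry–Mather theory for a reduced model of coupled chains [10]. The second treats the driven FK chain through its comparison principle, which requires small inertia and makes the mean velocity independent of the initial state [11, 12].

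Neither line settles the two-chain problem. The curvature of the interchain potential changes sign, so the comparison principle fails even without inertia. The limit of zero velocity is also singular, because the damping that controls the small divisors disappears there. We know of no earlier proof of a friction law for this model.

Here we prove the weak-coupling law, uniformly in the velocity, and show that all regular stationary motions obey it. We also prove the transition to Coulomb friction for a soft upper chain. In §2 we formulate the frictional force in a stationary state. In §3 we relate the model to the FK model and state and prove the results. In §4 we summarize them and discuss their limits.

## 2. Frictional Force in a Stationary State

Let $u_i$ and $y_j$ ($i,j\in\mathbb Z$) be the positions of the upper and lower atoms, with mean spacings $A$ and $B$. They obey

$$
\begin{aligned}
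m_a\ddot u_i+\Gamma_a(\dot u_i-v)&=K_a(u_{i+1}-2u_i+u_{i-1})-\varepsilon\sum_jU'(u_i-y_j)+F,\\
m_b\ddot y_j+\Gamma_b\dot y_j&=K_b(y_{j+1}-2y_j+y_{j-1})-K_s(y_j-jB)+\varepsilon\sum_iU'(u_i-y_j).
\end{aligned}\tag{1}
$$

As in [3, 5], the damping acts relative to the mean velocity of each chain, which in a stationary state is $v$ or $0$. We take $\varepsilon,\Gamma_a,\Gamma_b,K_a,K_s>0$ and $K_b\ge0$. The masses are either both positive or both zero, and we write $m=m_a$.

Fix $R\ge 2(1+A+1/A)+6B$. A solution on $t\ge0$ is **regular** if, for all $t$, all $j$ and all $i<i'$,

$$
\frac{i'-i}{R}-R\le u_{i'}-u_i\le R(i'-i),\qquad |\dot u_i|,\ |y_j-jB|,\ |\dot y_j|\le R. \tag{2}
$$

This excludes unbounded stretching, compression and folding. It does not require smallness or quasi-periodicity. A solution is **stationary** if $u_i(t)=iA+vt+o(|i|+t)$.

In a regular stationary motion, $F$ balances the mean interchain force and is thus the frictional force per upper atom [3]. The maximum static frictional force $F_s$ is the supremum of $|F|$ over regular stationary equilibria.

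Uniformly sliding states have the form

$$
u_i=iA+vt+a(iA+vt),\qquad y_j=jB-b(vt-jB),
$$

where $a$ has period $B$ and mean zero, and $b$ has period $A$. Put $p(z)=z+a(z)+b(z)$, so that $u_i-y_j=p(iA+vt-jB)$. Write

$$
P_Bf=\sum_nf(\cdot+nB),\qquad \Delta_Af=f(\cdot+A)-2f+f(\cdot-A),
$$

and define $P_A$ and $\Delta_B$ likewise. Then (1) becomes

$$
\mathcal F(a,b,F):=\big(L_aa+\varepsilon P_BU'(p)-F,\ \ L_bb+\varepsilon P_AU'(p)\big)=0, \tag{3}
$$

$$
L_a=m_av^2\partial^2+\Gamma_av\partial-K_a\Delta_A,\qquad L_b=m_bv^2\partial^2+\Gamma_bv\partial-K_b\Delta_B+K_s .
$$

Multiply the two components by $1+a'$ and $b'$, integrate over their periods, and add. Since $\int_{\mathbb R}U'(p)p'\,dz=0$, we obtain the energy balance

$$
F=\frac vB\Big(\Gamma_a\int_0^Ba'^2+\Gamma_b\int_0^Ab'^2\Big). \tag{4}
$$

## 3. One-Dimensional Model of Clean Surfaces

### 3.1 Model and results

We assume that $U$ is real, even and analytic on $|\operatorname{Im}z|\le3$ in some unit of length, with $|U(z)|\le Ce^{-c|\operatorname{Re}z|}$. We also assume $\hat U(2\pi/B)\ne0$, where $\hat U(k)=\int Ue^{-ikz}dz$. The potential $U=-\frac12e^{-4z^2/B^2}$ used in [5] qualifies, with $\varepsilon=K_I$.

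If the lower atoms are frozen at $y_j=jB$, the model reduces to the FK model with substrate force $-\varepsilon\phi$, where $\phi=P_BU'$ is odd and nonzero. Put $F_*=\varepsilon\max\phi$.

The wave numbers of $a$ and $b$ are $\kappa\in\Lambda_a=(2\pi/B)\mathbb Z$ and $\lambda\in\Lambda_b=(2\pi/A)\mathbb Z$. The symbols of $L_a$ and $L_b$ are

$$
\begin{aligned}
D_a(\kappa)&=4K_a\sin^2(\kappa A/2)-m_av^2\kappa^2+i\Gamma_av\kappa,\\
D_b(\lambda)&=K_s+4K_b\sin^2(\lambda B/2)-m_bv^2\lambda^2+i\Gamma_bv\lambda .
\end{aligned}
$$

Let $\lambda(\kappa)$ be the point of $\Lambda_b$ nearest to $\kappa$, and let $q(\kappa)=|\kappa-\lambda(\kappa)|$. Theorems 1 and 2 assume, for some $c>0$ and integer $\tau\ge1$,

$$
q(\kappa)\ge c|\kappa|^{-\tau}\qquad(\kappa\ne0). \tag{5}
$$

This holds for almost every ratio $A/B$, including the golden mean.

**Theorem 1 (weak-coupling law).** *There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and every real $v$, (3) has a real analytic solution with $a,b=O(\varepsilon)$ on $|\operatorname{Im}z|\le\frac12$. Its force $F_k(v)$ is odd, and uniformly in $v\in\mathbb R$,*

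$$
F_k(v)=\varepsilon^2v\Big[\frac{\Gamma_a}{B^2}\sum_{\kappa\ne0}\frac{\kappa^4\hat U(\kappa)^2}{|D_a(\kappa)|^2}+\frac{\Gamma_b}{AB}\sum_{\lambda\ne0}\frac{\lambda^4\hat U(\lambda)^2}{|D_b(\lambda)|^2}\Big]\big(1+O(\varepsilon)\big). \tag{6}
$$

*As $v\to0$, $F_k(v)=\eta v\,(1+O(v^2))$. In terms of the static solution $(a_0,b_0)$,*

$$
\eta=\frac1B\Big(\Gamma_a\int_0^Ba_0'^2+\Gamma_b\int_0^Ab_0'^2\Big)>0 .
$$

**Theorem 2 (independence of the motion).** *There is $\varepsilon_0(R)>0$ such that the following hold for $\varepsilon\le\varepsilon_0(R)$ and $|v|\le R/2$.*

*(a) Every regular stationary motion has $F=F_k(v)$. In particular $F_s=0$.*

*(b) At $F=F_k(v)$, a sufficiently small $\ell^2$ perturbation of the sliding state stays small in $\ell^2$ and tends to zero in $\ell^\infty$. When $m>0$, the perturbation includes the velocities.*

**Theorem 3 (Coulomb friction).** *Let $0<\delta<\frac12$. There are $\varepsilon_1,c_1>0$, independent of $K_a$, such that the following hold for $\varepsilon\le\varepsilon_1$ and $K_a\le c_1\varepsilon$.*

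*(a) $|F_s-F_*|\le\delta F_*$.*

*(b) Regular stationary motions exist for every $0<v\le R/2$, and all of them satisfy*

$$
(1-\delta)F_*-\Gamma_av\le F\le(1+\delta)F_* .
$$

In Theorem 3, therefore, $|F/F_s-1|\le4\delta$ for $0<v\le\min(\delta F_*/\Gamma_a,R/2)$. Now fix any $K_a<c_1\varepsilon_1$ and raise $\varepsilon$ from zero. The system passes from the regime of Theorem 2 to that of Theorem 3. This is the frictional transition.

Below, $C$ and $c$ are positive constants that may change from line to line and do not depend on $\varepsilon$. We write $\langle k\rangle=1+|k|$.

### 3.2 The linearized problem

Fix $V$ and let $|v|\le V$. For a periodic function $f=\sum f_ke^{ikz}$ put

$$
\|f\|_{s,r}=\sum_k\langle k\rangle^re^{s|k|}|f_k|,\qquad \|f\|_s=\|f\|_{s,0}.
$$

For pairs of functions, add the norms. Take $r=\tau+4$.

With $W=\varepsilon U''(p)$, the derivative of $\mathcal F$ with respect to $(a,b)$, in the direction $X=(\alpha,\beta)$, is

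$$
\mathcal LX=\big(L_a\alpha+P_B[W(\alpha+\beta)],\ \ L_b\beta+P_A[W(\alpha+\beta)]\big).
$$

We use the bilinear pairing $(X,\tilde X)=\int_0^B\alpha\tilde\alpha+\int_0^A\beta\tilde\beta$. Transposition, denoted by $\top$, changes $v$ to $-v$ in $L_a$ and $L_b$.

Put $h_a=1+a'$ and $h_b=b'$. Differentiation in $z$ gives $\mathcal L(h_a,h_b)=\mathcal F'$. Dividing by such an approximate zero mode is the device of Lagrangian KAM theory [7, 8]. Here we must also carry the phase from one chain to the other and keep the estimates uniform in $v$.

**Lemma 1.** *Let $0<s\le1$, and let $\zeta=\varepsilon+\|(a,b)\|_{s,r}$ be smaller than a constant independent of $s$ and $v$. There is a linear operator $\mathcal R$, with $\|\mathcal RX\|_{s'}\le C\|\mathcal F'\|_{s'}\|X\|_{s'}$ for $s'<s$, such that*

$$
(\mathcal L-\mathcal R)X-F_1(1,0)=Y
$$

*has a unique analytic solution $(X,F_1)$ with $\alpha$ of mean zero. It satisfies*

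$$
\|X\|_{s'-\sigma}+|F_1|\le C\sigma^{-2\tau}\|Y\|_{s'}\qquad(0<\sigma<s'\le s).
$$

*If $\mathcal F=0$, there is also a real solution of $\mathcal L^\top\psi=0$ with $\|\psi-(1,0)\|_{s/2}\le C_s\zeta$.*

*Proof.* Define $Te^{i\kappa z}=e^{i\lambda(\kappa)z}$. The operators $T$ and $T^\top$ are bounded in the norms $\|\cdot\|_{s'}$. Every $X$ can be written uniquely as $(h_aw,\ h_bTw+\beta_1)$. Set

$$
\mathcal RX=\big(\mathcal F_a'w+h_a^{-1}T^\top(\mathcal F_b'\beta_1),\ \ \mathcal F_b'Tw\big).
$$

We use the basis

$$
E_\kappa=(h_ae^{i\kappa z},\,h_be^{i\lambda(\kappa)z}),\qquad N_\lambda=(0,e^{i\lambda z}).
$$

Note that $(\mathcal L-\mathcal R)E_0=0$. Let $\mathcal M$ be the matrix whose columns are $(\mathcal L-\mathcal R)E_\kappa$ for $\kappa\neq0$, the vector $(1,0)$ for $\kappa=0$, and $(\mathcal L-\mathcal R)N_\lambda$. Its rows are obtained by pairing with $E_{-\kappa'}$ and $N_{-\lambda'}$. Its indices $\nu$ range over the disjoint union of $\Lambda_a$ and $\Lambda_b$.

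*Weights.* Put $\Omega_\nu=(|v\nu|+mv^2\nu^2)^{1/2}$ and

$$
d_\kappa=q(\kappa)+\Omega_\kappa\quad(\kappa\neq0),\qquad d_{\kappa=0}=1,\qquad d_\lambda=1+\Omega_\lambda .
$$

Then $|D_a(\kappa)|\asymp d_\kappa^2$ for $\kappa\ne0$, and $|D_b(\lambda)|\asymp d_\lambda^2$. Indeed, the imaginary part of a symbol controls $|v\nu|$. The inertial term is controlled by the real part when it exceeds twice the largest elastic term, and by the imaginary part otherwise. The real part then controls the elastic term.

The definitions and (5) also give, for every index $\nu$,

$$
\Omega_{\lambda(\kappa)}\le2\Omega_\kappa,\qquad \Omega_\kappa\le C\langle\kappa-\nu\rangle d_\nu,\qquad d_\nu\ge c\langle\nu\rangle^{-\tau},\qquad d_\nu\ge c|v|. \tag{7}
$$

*Matrix elements.* Let $w=e^{i\kappa z}$, $\tilde w=Tw$, $\omega=e^{-i\kappa'z}$ and $\tilde\omega=T\omega$. Let $[L,w]h=L(wh)-wLh$. For $\kappa\neq0$, integration by parts gives the following entries, labelled by column and row:

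$$
\begin{aligned}
(\kappa,\kappa'):\quad& Q_a(w,\omega)+Q_b(\tilde w,\tilde\omega)-\int_{\mathbb R}Wh_ah_b(w-\tilde w)(\omega-\tilde\omega),\\
(\kappa,\lambda'):\quad&\int_0^Ae^{-i\lambda'z}[L_b,\tilde w]h_b+\int_{\mathbb R}Wh_a(w-\tilde w)e^{-i\lambda'z},\\
(\lambda,\kappa'):\quad&\int_0^Ae^{i\lambda z}\big([L_b^\top,\tilde\omega]h_b-2\Gamma_bvh_b'\tilde\omega\big)+\int_{\mathbb R}Wh_a(\omega-\tilde\omega)e^{i\lambda z},\\
(\lambda,\lambda'):\quad&AD_b(\lambda)\delta_{\lambda\lambda'}+\int_{\mathbb R}We^{i(\lambda-\lambda')z}.
\end{aligned}
$$

Here, with a subscript $+$ denoting translation by $A$,

$$
Q_a(w,\omega)=\int_0^B\Big[h_a^2\big(-m_av^2w'\omega'+\Gamma_avw'\omega\big)+K_ah_ah_{a+}(w_+-w)(\omega_+-\omega)\Big].
$$

The form $Q_b$ is obtained by interchanging $a\leftrightarrow b$ and $A\leftrightarrow B$. The column $\kappa=0$ has entries $\int_0^Bh_a\omega$ in the rows $\kappa'$ and zeros in the rows $\lambda'$.

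Separate the diagonal matrix with entries $BD_a(\kappa)$, $B$ and $AD_b(\lambda)$, which comes from $(h_a,h_b,W)=(1,0,0)$. In what remains, each of

$$
w(\cdot\pm A)-w,\qquad \tilde w(\cdot\pm B)-\tilde w,\qquad w-\tilde w
$$

contributes a factor $O(q(\kappa))$, and similarly for $\omega$. The last of these also brings a factor of at most linear growth in $z$, which the decay of $W$ absorbs.

After these factors are extracted, each integral is a Fourier coefficient or transform at a wave number within $2\pi/A$ of the index difference. The integrand and its first $\tau+2$ derivatives are $O(\zeta)$ on the strip, with exponential decay when it is not periodic. Shifting the contour and integrating by parts bounds the integral by

$$
C\zeta\langle\nu-\nu'\rangle^{-\tau-2}e^{-s|\nu-\nu'|}.
$$

For the four displayed entries and the column $\kappa=0$, the extracted factors are at most constant multiples of

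$$
\Omega_\kappa\Omega_{\kappa'}+\Omega_\kappa^2+q(\kappa)q(\kappa'),\qquad \Omega_\kappa^2+q(\kappa),\qquad \Omega_{\kappa'}^2+q(\kappa')+|v|,\qquad 1,\qquad 1 .
$$

By (7), each is at most $C\langle\nu-\nu'\rangle^\tau d_\nu d_{\nu'}$.

*Inversion.* It follows that $d^{-1}\mathcal Md^{-1}$ is a diagonal matrix with entries of modulus $\asymp1$, plus a matrix with entries

$$
O\big(\zeta\langle\nu-\nu'\rangle^{-2}e^{-s|\nu-\nu'|}\big).
$$

A Neumann series inverts it, and its transpose, on $\ell^1$ with weight $e^{s'|\nu|}$ for every $0\le s'\le s$. By (7), the two factors $d^{-1}$ cost $C\sigma^{-2\tau}$. Adding a multiple of $E_0$ gives $\alpha$ mean zero. This proves the first assertion.

If $\mathcal F=0$, then $\mathcal R=0$. Solve $\mathcal M^\top x=Be_0$, where $e_0$ is the unit vector at $\kappa=0$, and put

$$
\psi=\sum x_\kappa E_{-\kappa}+\sum x_\lambda N_{-\lambda}.
$$

Then $\psi$ pairs to zero with every $\mathcal LE_\kappa$ and $\mathcal LN_\lambda$, so $\mathcal L^\top\psi=0$. The Neumann series gives $x=e_0+O(\zeta)$, hence the bound on $\psi$. We may take its real part. ∎

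### 3.3 Viscous friction: proof of Theorem 1

**Bounded velocities.** Let $|v|\le V$. Apply Lemma 1 with $Y=-\mathcal F$, and add $(X,F_1)$ to $(a,b,F)$. The new residual is $\mathcal RX$ plus the quadratic Taylor remainder of $\varepsilon U'$. Cauchy estimates give

$$
\|\mathcal F_{\rm new}\|_{s-2\sigma}\le C\sigma^{-4\tau-1}\|\mathcal F\|_s^2,\qquad \|X\|_{s-2\sigma,r}+|F_1|\le C\sigma^{-2\tau-r}\|\mathcal F\|_s .
$$

Iterate with $\sigma_n=2^{-n-3}s$, starting from a fixed width $s$. If the initial residual $e$ is small enough, the $n$th residual is at most $(Ce)^{2^n}$. The increments are then summable, the hypothesis of Lemma 1 persists, and we obtain an exact solution within $Ce$ of the starting point in $\|\cdot\|_{s/2,r}$.

Starting from $(a,b,F)=0$ and $s=1$, where $e=O(\varepsilon)$, gives the required solution.

Small solutions are unique. By Lemma 1, the difference $X$ of two of them satisfies

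$$
\|X\|_{s-2\sigma}\le C\sigma^{-2\tau-1}\|X\|_s^2 ,
$$

and the same iteration gives $X=0$.

**Large velocities.** For $|v|\ge1$ we have $|D_a(\kappa)|\ge\Gamma_a|\kappa|$ and $|D_b(\lambda)|\ge c\langle\lambda\rangle$. By Parseval's identity on horizontal lines, $L_a^{-1}$ (on functions of mean zero) and $L_b^{-1}$ are bounded in the supremum norm, uniformly in $v$. Let $\Pi$ remove the mean. For small $\varepsilon$, the map

$$
(a,b)\mapsto-\varepsilon\big(L_a^{-1}\Pi P_BU'(p),\ L_b^{-1}P_AU'(p)\big)
$$

is a contraction on a fixed ball of bounded analytic functions on $|\operatorname{Im}z|\le1$. It is also a contraction on the real line, so the two constructions agree where both apply. Taking $V=1$ gives one threshold $\varepsilon_0$ for all $v$.

The symmetry $(a(z),b(z),v,F)\mapsto(-a(-z),-b(-z),-v,-F)$ and uniqueness show that $F_k$ is odd.

**The friction law.** Since $p=z+O(\varepsilon)$ in the strip, (3) gives, for $\kappa\neq0$,

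$$
a_\kappa=-\varepsilon\,\frac{i\kappa\hat U(\kappa)/B+O(\varepsilon e^{-|\kappa|/2})}{D_a(\kappa)},
$$

and the corresponding formula for $b_\lambda$. Insert these in (4).

Put $D_1=|D_a(2\pi/B)|\asymp1+|v|+mv^2$. At nonzero wave numbers, $|D_a(\kappa)|\ge c|\kappa|^{-2\tau}D_1$ and $|D_b(\lambda)|\ge cD_1$. The error in $F_k$ is therefore $O(\varepsilon^3|v|D_1^{-2})$. The term $\kappa=2\pi/B$ alone has size at least $c\varepsilon^2|v|D_1^{-2}$, and all terms have the same sign. This proves (6).

At velocity $v$, the static solution has residual $O(\varepsilon|v|)$. Restarting the iteration there and using uniqueness gives

$$
X:=(a,b)-(a_0,b_0)=O(\varepsilon|v|)\quad\text{in }\|\cdot\|_{1/4,r}.
$$

Let $\mathcal L_0$ be the linearization at the static solution. Then

$$
\mathcal L_0X-F_k(v)(1,0)=-v(\Gamma_aa_0',\Gamma_bb_0')+O(\varepsilon v^2).
$$

Lemma 1 yields $X=vX_1+O(\varepsilon v^2)$ in a narrower strip, with $X_1=O(\varepsilon)$. By (4), $F_k(v)/v=\eta+\eta_1v+O(\varepsilon^2v^2)$. Oddness forces $\eta_1=0$, and (6) gives $\eta\asymp\varepsilon^2$. ∎

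### 3.4 General motions: proof of Theorem 2

We replace the comparison principle by an entropy inequality. It combines two classical tools: the exponential test function for equations with quadratic gradient terms [13], and the use of an adjoint solution as a weight [14]. Constants may now depend on $R$.

**Reference motions.** The letters $n,l$ label atoms of either chain, with positions $x_n$, masses $m_n$ and damping constants $\Gamma_n$. The letters $i$ and $j$ still refer to upper and lower atoms. From now on $s$ is a real phase. Define

$$
\begin{aligned}
S_i^s&=iA+vt+s+a(iA+vt+s),&S_j^s&=jB-b(vt+s-jB),\\
\Psi_i^s&=\psi_a(iA+vt+s),&\Psi_j^s&=-\psi_b(vt+s-jB).
\end{aligned}
$$

Each $S^s$ solves (1) with $F=F_k(v)$. If $H^s$ is the Hessian of the potential energy at $S^s$, then $\mathcal L^\top\psi=0$ reads

$$
m_n\ddot\Psi_n^s-\Gamma_n\dot\Psi^s_n+\sum_lH^s_{nl}\Psi^s_l=0. \tag{8}
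$$

The functions $\Psi_i-1$, $\Psi_j$, $\partial_sS_i-1$ and $\partial_sS_j$ are $O(\varepsilon)$, and so are all the derivatives of them used below. A dot on $S$ or $\Psi$ means a time derivative at fixed $s$.

**Local variables.** Take a regular motion, and put $f=F-F_k(v)$. Define the local phase $w_i$ by $u_i=S_i^{w_i}$. Put $z_i=iA+vt+w_i$ and $z_j=jB$. Fix a smooth, compactly supported $\chi\ge0$ with $\chi=1$ on $[-R-1,R+1]$, and set

$$
w_j=\sum_i\chi(z_i-z_j)w_i\Big/\sum_i\chi(z_i-z_j).
$$

By (2), the denominator is at least 1, and the contributing indices lie within a bounded distance of one index $i(j)$. Define

$$
Y_n^s=x_n-S_n^s,\qquad \pi_n=\dot x_n-\dot S_n^{w_n},\qquad g_i=w_{i+1}-w_i,\qquad \xi_j=Y_j^{w_j},
$$

$$
Z_i^2=g_i^2+\pi_i^2,\qquad Z_j^2=\xi_j^2+\pi_j^2,\qquad \bar Z_n^2=\sum_le^{-c|z_n-z_l|}Z_l^2,
$$

with $c$ sufficiently small. The $Z_n$ and $\bar Z_n$ are bounded. Condition (2) has two further consequences.

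1. The difference $|w_n-w_l|$ is bounded by a sum of $O(\langle z_n-z_l\rangle)$ terms $|g_i|$, all with $|z_i-z_n|\le C\langle z_n-z_l\rangle$.
2. For $s$ between $w_i$ and $w_j$, the derivatives of $U$ are $O(e^{-c|z_i-z_j|})$ on the segment from $S_i^s-S_j^s$ to $x_i-x_j$.

For the second statement, note that $S_i^s-S_j^s$ equals $z_i-z_j+O(1)$ at $s=w_i$ and $(i-i(j))A+O(1)$ at $s=w_j$, and is affine in $s$ up to $O(1)$. For distant atoms these two values have the same sign, and each has modulus at least $c|z_i-z_j|$.

Subtracting from (1) the equation for $S^s$ gives

$$
m_n\ddot Y_n^s+\Gamma_n\dot Y_n^s+\sum_lH_{nl}^sY_l^s+\varrho_n^s=f_n. \tag{9}
$$

Here $f_i=f$ and $f_j=0$. By the two facts above, the Taylor remainder satisfies $\varrho_n^{w_n}=O(\varepsilon\bar Z_n^2)$. Evaluating (9) at $s=w_n$ and differentiating the definitions, we find

$$
\begin{gathered}
\dot w_i=\pi_i+O(\varepsilon Z_i),\qquad \dot w_j=O(\bar Z_j),\qquad \dot\xi_j=\pi_j+O(\varepsilon\bar Z_j),\\
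m_a\dot\pi_i+\Gamma_a\pi_i=K_a(g_i-g_{i-1})+f+O(\varepsilon\bar Z_i),\\
m_b\dot\pi_j+\Gamma_b\pi_j=K_b(\xi_{j+1}-2\xi_j+\xi_{j-1})-K_s\xi_j+O(\varepsilon\bar Z_j).
\end{gathered}\tag{10}
$$

**Conservation laws.** Define

$$
\Theta_n^s=m_n(\Psi_n^s\dot Y_n^s-\dot\Psi_n^sY_n^s)+\Gamma_n\Psi_n^sY_n^s,\qquad J_{nl}^s=H_{nl}^s(Y_n^s\Psi_l^s-\Psi_n^sY_l^s).
$$

Let $N_n^s$ and $I_{nl}^s$ be the same expressions with $Y^s$ replaced by $\partial_sS^s$. Both currents are antisymmetric in $n,l$. Equations (8) and (9) give

$$
\partial_t\Theta_n^s=\sum_lJ_{nl}^s+\Psi_n^s(f_n-\varrho_n^s),\qquad \partial_tN_n^s=\sum_lI_{nl}^s. \tag{11}
$$

We have $N_i=\Gamma_a+O(\varepsilon)$ and $N_j=O(\varepsilon)$. Since $\partial_sY=-\partial_sS$, only derivatives of $\Psi$ and $H$ survive in $\partial_s\Theta+N$ and $\partial_sJ+I$. Thus, for $s$ between $w_n$ and $w_l$,

$$
(\partial_s\Theta_n+N_n)\big|_{s=w_n}=O(\varepsilon Z_n),\qquad \partial_sJ^s_{nl}+I^s_{nl}=O\big(\varepsilon e^{-c|z_n-z_l|}\bar Z_n\big). \tag{12}
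$$

**The entropy.** We use two choices of weights, with $M>0$ small.

- (I) For stationary motions: $G(s)=e^{Ms}$, $s_0=-\infty$ and $\rho_n=e^{-\mu|z_n|}$, with $0<\mu\ll M$.
- (II) For small $\ell^2$ perturbations of $S^0$ with $f=0$: $G(s)=\sinh Ms$, $s_0=0$, $\rho_n=1$ and $\mu=0$.

In both cases $|G|\le G'/M$ and $|G''|\le MG'$. Put

$$
\gamma_n=\rho_nG'(w_n),\qquad \mathcal D=\sum_n\gamma_nZ_n^2,\qquad \Xi=\sum_n\gamma_n,
$$

with $\Xi$ used only in case (I). Choose $k>0$ with $km_b\le\Gamma_b/2$, and let $L=1+2m_a/\Gamma_a$. Define

$$
\begin{aligned}
e_i&=\tfrac12\big(m_a\pi_i^2+K_ag_i^2\big),\\
e_j&=\tfrac12\big(m_b\pi_j^2+K_b(\xi_{j+1}-\xi_j)^2+K_s\xi_j^2\big)+k\big(m_b\pi_j\xi_j+\tfrac12\Gamma_b\xi_j^2\big),\\
\mathcal A&=\sum_n\rho_n\Big[G(w_n)\Theta_n^{w_n}+\int_{s_0}^{w_n}G(s)N_n^s\,ds\Big],\qquad \mathcal E=\mathcal A+L\sum_n\gamma_ne_n .
\end{aligned}
$$

The sums converge in case (I) because $w_n=o(|z_n|)$ at each time. In case (II) the summands are quadratic in the perturbation.

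**Lemma 2.** *If $M$ is small, $\varepsilon\le M^2$, and $\mu/M$ is small, then*

$$
\dot{\mathcal E}\le-c\mathcal D+f\sum_i\rho_i\big[G(w_i)\Psi_i^{w_i}+LG'(w_i)\pi_i\big]+C_M\mu\,\Xi. \tag{13}
$$

*Proof.* The weights vary slowly: $\gamma_n/\gamma_l\le e^{CM\langle z_n-z_l\rangle}$ and $|\dot\gamma_n|\le CM\gamma_n$. In particular $\sum\gamma_n\bar Z_n^2\le C\mathcal D$.

By (11), the time derivative of the bracket in $\mathcal A$ is

$$
\dot w_n\big[G'\Theta_n+G\,(\partial_s\Theta_n+N_n)\big]+G\Psi_n(f_n-\varrho_n)+\sum_l\Phi_{nl}(w_n), \tag{14}
$$

evaluated at $s=w_n$. Here

$$
\Phi_{nl}(s)=G(s)J_{nl}^s+\int_{s_0}^sG(s')I_{nl}^{s'}\,ds' .
$$

We have $\Theta_i^{w_i}=m_a\pi_i+O(\varepsilon Z_i)$ and $\Theta_j^{w_j}=O(\varepsilon Z_j)$. By (10) and (12), the first two terms of (14), summed with weights $\rho_n$, give

$$
m_a\sum_i\gamma_i\pi_i^2+f\sum_i\rho_iG(w_i)\Psi_i^{w_i}+O(\varepsilon/M)\,\mathcal D .
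$$

For the last term, antisymmetry gives

$$
\sum_{n,l}\rho_n\Phi_{nl}(w_n)=\frac12\sum_{n,l}\rho_n\int_{w_l}^{w_n}\Phi_{nl}'(s)\,ds+\frac12\sum_{n,l}(\rho_n-\rho_l)\Phi_{nl}(w_l). \tag{15}
$$

The derivative is $\Phi'=G'J+G(\partial_sJ+I)$. For $s$ between the two phases, an upper bond has $J^s_{i,i+1}=K_ag_i(1+O(\varepsilon))$. Every other bond contains a factor $\Psi_j$ or $\varepsilon U''$, so it has $J^s_{nl}=O(\varepsilon e^{-c|z_n-z_l|}\bar Z_n)$. By (12), the first sum on the right of (15) equals

$$
-K_a\sum_i\gamma_ig_i^2+O(M+\varepsilon/M)\,\mathcal D .
$$

The second sum vanishes in case (II). In case (I),

$$
|\Phi_{nl}(w_l)|\le C_MG'(w_l)\,e^{-cM|z_n-z_l|}.
$$

For bonds within a chain this is immediate. For an interchain pair, let $x$ be its separation in $S^{w_l}$, and split the integral defining $\Phi$ at $s'=w_l-|x|/2$. The decay of $G$ controls one part and that of $U''$ controls the other. The second sum in (15) is therefore $O(C_M\mu\Xi)$. The terms containing $\dot\rho_n=O(\mu\rho_n)$ obey the same bound.

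Finally, (10) and summation by parts give

$$
\frac d{dt}\sum_n\gamma_ne_n\le-\Gamma_a\sum_i\gamma_i\pi_i^2-(\Gamma_b-km_b)\sum_j\gamma_j\pi_j^2-kK_s\sum_j\gamma_j\xi_j^2+f\sum_i\gamma_i\pi_i+CM\mathcal D .
$$

Multiply this by $L$ and add the estimate for $\dot{\mathcal A}$. Since $L\Gamma_a>m_a$, every component of $\mathcal D$ has a negative coefficient. For small $M$ these coefficients absorb the $O(M)\mathcal D$ errors. ∎

**Proof of (a).** Suppose $f<0$, and use (I). Every lower weight is comparable to the weight of a nearby upper atom. Since $N_i=\Gamma_a+O(\varepsilon)$, for small $M$ we have

$$
\mathcal E\asymp M^{-1}\sum_i\rho_ie^{Mw_i}\asymp M^{-2}\,\Xi .
$$

The bracket in (13) is at least $\frac12e^{Mw_i}$. Choosing $\mu$ small in terms of $|f|$ and $M$ gives $\dot{\mathcal E}\le-c'\mathcal E$ for some $c'>0$.

At each time, choose an upper atom $i(t)$ with $|z_{i(t)}|\le R+1$. The decay of $\mathcal E$ implies $w_{i(t)}\le C-c't/M$. But (2) gives $|i(t)|=O(1+t)$, so stationarity requires $w_{i(t)}=o(t)$. This is a contradiction.

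The reflection $(u_i,y_j,v,F)\mapsto(-u_{-i},-y_{-j},-v,-F)$ excludes $f>0$, because $F_k$ is odd. Hence $F=F_k(v)$.

**Proof of (b).** The equation for the perturbation is locally well posed in $\ell^2$, and the motion is regular while the perturbation is small. Use (II). The quadratic part of the $i$th term of $\mathcal E$ is, up to $O(\varepsilon)$ corrections,

$$
\tfrac M2\big(\Gamma_aw_i^2+2m_aw_i\pi_i+Lm_a\pi_i^2+LK_ag_i^2\big).
$$

Because $L\Gamma_a>m_a$, we obtain

$$
\mathcal E\asymp M\Big(\sum_iw_i^2+\sum_j\xi_j^2+m\sum_n\pi_n^2\Big).
$$

The right side is equivalent to $M$ times the squared norm of the perturbation. By (13), $\dot{\mathcal E}\le-c\mathcal D$. The perturbation therefore stays small for all time, and $\int_0^\infty\sum Z_n^2\,dt<\infty$.

By (10), the quantity $\sum g_i^2+\sum\xi_j^2+m\sum\pi_n^2$ and its time derivative are both $O(\sum Z_n^2)$, so it tends to zero. Finally, $\sup_iw_i^2\le2\|w\|_{\ell^2}\|g\|_{\ell^2}\to0$. ∎

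### 3.5 Coulomb friction: proof of Theorem 3

The argument uses force barriers, in the spirit of the anti-integrable limit [15]. Constants here are independent of $K_a$.

**Bounds on the force.** In a regular motion, the interchain force on each lower atom is $O(\varepsilon)$. Use the energy $e_j$ above, now with $\xi_j=y_j-jB$ and $\pi_j=\dot y_j$. For a fixed small $\mu$, the sum $E=\sum_je^{-\mu|j-j_0|}e_j$ satisfies $\dot E\le-cE+C\varepsilon^2$. Hence $y_j-jB$ and $\dot y_j$ are $O(\varepsilon)$ at large times, uniformly in $j$.

Put $f_0=F+\Gamma_av$. At large times,

$$
m_a\ddot u_i+\Gamma_a\dot u_i=f_0-\varepsilon\phi(u_i)+O(K_a+\varepsilon^2),
$$

and so $\dot u_i=f_0/\Gamma_a+O(\varepsilon)$. The variable

$$
Q_i=u_i+\frac{m_a}{\Gamma_a}\Big(\dot u_i-\frac{f_0}{\Gamma_a}\Big)=u_i+O(\varepsilon)
$$

then obeys

$$
\Gamma_a\dot Q_i=f_0-\varepsilon\phi(Q_i)+r_i,\qquad |r_i|\le C(K_a+\varepsilon^2)<\delta F_* , \tag{16}
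$$

provided $c_1$ and $\varepsilon_1$ are small.

Averaging (16) over time in a stationary motion gives $|F|\le(1+\delta)F_*$. If $f_0\le(1-\delta)F_*$, then $\dot Q_i<0$ at every maximum point of $\phi$. Thus $Q_i$ is bounded above, which is impossible for $v>0$. This proves the inequalities in (b) and the upper bound in (a).

**Equilibria.** Let $|F|\le(1-\delta)F_*$. Confine $u_i$ to an interval within distance $B$ of $iA$ that runs from a minimum point of $\phi$ to the next maximum point. Confine $y_j$ to $jB+[-C_1\varepsilon,C_1\varepsilon]$, with $C_1$ a large constant.

The force on each atom points strictly inward at both ends of its interval. For upper atoms this follows from the error bound in (16), and for lower atoms from the spring $K_s$. Consider the map that adds the force to each coordinate and projects back onto its interval. It is continuous on a compact convex product, so the Schauder–Tychonoff theorem gives a fixed point. All forces vanish there, which completes (a).

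**Sliding states.** Fix $v>0$. On continuous pairs $(a,b)$ with $a$ of mean zero, define

$$
\mathcal T(a,b)=\Big((m_av^2\partial^2+\Gamma_av\partial)^{-1}\Pi\big[K_a\Delta_Aa-\varepsilon P_BU'(p)\big],\ -\varepsilon L_b^{-1}P_AU'(p)\Big).
$$

This map is compact, since both inverses gain a derivative. For $0<\theta\le1$, a solution of $(a,b)=\theta\mathcal T(a,b)$ solves (3) with parameters $(\theta K_a,\theta\varepsilon)$. These still satisfy the hypotheses.

Suppose such a solution has $|a|\le3B$ and $|b|\le B$. It satisfies the position bounds in (2). The estimates above therefore apply, and by periodicity they hold at all times. In particular $|b|=O(\varepsilon)<B$ and $f_0>0$.

By (16), $Q_i$ cannot cross a minimum point of $\phi$ backwards, so $Q_i(t')\ge Q_i(t)-B$ for $t'>t$. Also $Q_i(t+B/v)=Q_i(t)+B$. Together these bound the oscillation of $Q_i-vt$ by $2B$. Hence $|a|\le2B+O(\varepsilon)<3B$.

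No solution therefore lies on the boundary of $\{|a|<3B,\ |b|<B\}$, and the Leray–Schauder theorem gives a solution at $\theta=1$. It has $\dot u_i=v+O(\varepsilon)$, so it is regular and stationary for $v\le R/2$. ∎

## 4. Summary and Discussion

At weak coupling, the two-chain model has a single friction law, shared by all regular stationary motions. Equation (6) shows that

$$
|F_k(v)|\asymp\frac{\varepsilon^2|v|}{1+v^2+m^2v^4}.
$$

The force is viscous at low velocity. At high velocity it falls as $v^{-1}$ without inertia and as $v^{-3}$ with inertia. Without inertia, the first harmonics of (6) are the two phonon contributions calculated in [5]. Theorem 1 shows that the small divisors in higher orders do not spoil that calculation, however small $v$ is. Any positive damping is allowed, with a coupling threshold that depends on it.

For a soft upper chain, stronger coupling produces finite static friction and a kinetic force that is nearly constant at low velocity. The two phenomena observed numerically in [3], the frictional transition and the emergence of the third law of friction, are thus proved in the stated regimes.

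Several questions remain open. We have not located the critical coupling or shown that it is unique, and the thresholds in the proofs are not numerically optimized. Theorem 3 does not cover strong deformation of the lower chain, where the anomalous pinning of [6] occurs. It also does not show that kinetic friction is strictly smaller than static friction. Theorem 2(a) assumes the bounds (2), whose persistence we have proved only for the perturbations in Theorem 2(b).

Randomness at the interface, as in the impurity pinning of a charge-density wave, removes the smooth family $S^s$ on which the weak-coupling proofs rest. That case needs a different method.
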